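# The graded centre of a derived discrete algebra, by a trace argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bobiński's description of the graded centres of derived discrete algebras. The derived category has a generator whose graded endomorphism algebra is a path algebra. By Auslander–Reiten duality, a central element vanishing on this generator is a trace, and factoring a map through its image shows that such a trace vanishes on the radical. This determines the centre, for finite and infinite global dimension at once. We also correct the description of the commutative variant of the centre.

## 1. Introduction

Let $k$ be an algebraically closed field. We use right modules and compose paths from right to left. The statements for left modules follow by $k$-duality.

The graded centre $Z(\mathcal T)$ of a triangulated category consists, in degree $p$, of the natural transformations $\eta:\mathrm{Id}\to\Sigma^p$ with $\eta_{\Sigma X}=(-1)^p\Sigma\eta_X$. For a finite-dimensional algebra $A$ put $Z(A)=Z(D^b(\operatorname{mod}A))$. We write $\tau X$ for the first term of the Auslander–Reiten triangle ending in $X$, when there is one.

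For $1\le r\le n$ and $m\ge0$, the algebra $\Lambda(r,n,m)$ has vertices $-m,\dots,n-1$, arrows $\alpha_v:v\to v+1$, and relations
$$\alpha_v\alpha_{v-1}=0\qquad(n-r<v\le n),$$
where the index $n$ is read as $0$. By Vossieck [V] and Bobiński–Geiß–Skowroński [BGS, Theorem A], a connected derived discrete algebra is derived equivalent to the path algebra of a Dynkin quiver or to some $\Lambda(r,n,m)$.

**Theorem 1** (Bobiński [B, Theorem 6.1 and the Theorem in the introduction]).

**(a)** *In Dynkin type the graded centre is $k$. For $\Lambda(r,n,m)$ it is the trivial extension $C\ltimes N$, where:*

- *$C=k$ if $r<n$.*
- *$C=k[z]$ if $r=n$. Here $zN=0$, and $z$ has degree $n$ if $n$ is even or $\operatorname{char}k=2$, and degree $2n$ otherwise.*
- *$N$ is the direct sum of a copy of $k^{\mathbb N}$ in degree $0$, present exactly when $(r,m)=(1,0)$, and a copy of $k^{\mathbb N}$ in degree $n$, present exactly when $r=n-1$.*

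**(b)** *Let $A$ be connected and derived discrete, let $R=Z(A)$, let $R_{\rm nil}$ be its ideal of nilpotent elements, and put $R_{\rm red}=R/R_{\rm nil}$.*

1. *$R_{\rm red}=k$ if and only if $\operatorname{gl.dim}A<\infty$.*
2. *If $A$ is not simple, then $R_{\rm nil}\ne0$ if and only if $\tau X\cong\Sigma^jX$ for some indecomposable $X$ and some $j\in\mathbb Z$.*

The qualifications "connected", "not simple" and "indecomposable" are not written out in [B]. They are necessary, as shown by $A=k\times k$, by $A=k$, and by $X=A=\Lambda(2,2,0)$.

### Previous work

The only proof I know is that of [B]. It first passes to perfect complexes by a theorem of Krause and Ye [KY]. It then uses a presentation of that entire category, with three families of objects and ten families of morphisms, extracted from calculations in [BGS]. Naturality is analysed family by family, separately in finite and infinite global dimension. The morphism spaces were later studied in detail in [BPP] and [ALP]. Krause and Ye had already computed the centres for tame hereditary algebras and for $\Lambda(1,1,0)$.

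### What is new

The proof below needs no presentation of the category, no knowledge of its Auslander–Reiten quiver, and no reduction to perfect $\Lambda$-complexes. One coordinate-free trace lemma (Lemma 3) replaces the naturality calculations. It gives a formula for the centre of a graded path algebra (Theorem 4), which extends the tame hereditary case of [KY]. The criterion (b2) is then proved directly, whereas [B] obtains it by comparing two lists of parameters. Section 6, which is not needed for Theorem 1, corrects [B, Theorem 6.2].

Several ingredients are known. The passage to a graded path algebra is due to Kalck and Yang [KaY], and Lemma 2 is essentially in Keller–Yang–Zhou [KYZ, §3]. Linckelmann [Li] constructed central elements from Auslander–Reiten triangles; see also [CW]. We prove all three here. The trace lemma adapts the classical argument that traces vanish on nilpotent maps (cf. Lenzing [Le]). Apart from the classification above, we quote only standard facts on quiver representations, graded modules and triangulated categories, stated where they are used.

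## 2. Graded path algebras

In Sections 2 and 3, $Q$ is a finite connected quiver with at least one arrow, and each arrow $\beta$ has a degree $|\beta|\ge0$. We assume that $Q$ is either acyclic of Dynkin or Euclidean type, or an oriented cycle of positive total degree.

The algebra $H=kQ$ is noetherian, hereditary, and finite-dimensional in each degree. Let $\operatorname{gr}H$ be the Krull–Schmidt category of finitely generated graded modules, with shift $M(j)^i=M^{i+j}$. Unadorned $\operatorname{Hom}$ and $\operatorname{Ext}^1$ refer to $\operatorname{gr}H$. A map is *radical* if none of its components between indecomposable summands is invertible. Radical maps form an ideal.

Write $D$ for the $k$-dual, and let $\tau_H=D\operatorname{Ext}^1_H(-,H)$ be the Auslander–Reiten translation of modules. Since $\operatorname{Ext}^1_H(M,-)$ is right exact, it equals $-\otimes_H\operatorname{Ext}^1_H(M,H)$. This gives the natural isomorphism
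$$D\operatorname{Ext}^1(M,W)\cong\operatorname{Hom}(W,\tau_HM).\tag{1}$$
We use three classical facts.

**(F1)** The functor $\tau_H$ is left exact, commutes with shifts, kills projectives, and is fully faithful on modules without nonzero projective summands. In particular, it preserves radical maps.

**(F2)** A finite-dimensional indecomposable graded module stays indecomposable when its grading is forgotten, and is determined up to shift by its underlying module [GG, Theorems 3.2 and 4.1].

**(F3)** If $M\in\operatorname{gr}H$ is indecomposable and $\operatorname{Ext}^1(M,M(j))\ne0$ for some $j$, then $M$ is finite-dimensional and $\dim\tau_H^eM=\dim M$ for some $e\ge1$.

For acyclic $Q$, (F3) follows from (F2), because an indecomposable with self-extensions is regular and hence $\tau_H$-periodic [DR; R, §3.6]. For a cycle, an indecomposable graded module is either projective or finite-dimensional uniserial, and $\tau_H$ rotates the latter around the cycle.

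Regard $H$ as a dg algebra with zero differential. Let $\mathcal T=\operatorname{per}H$ be the thick subcategory generated by $H$ in its derived category. Each $M\in\operatorname{gr}H$, with zero differential, is an object of $\mathcal T$, and $\Sigma M=M(1)$. A *ghost* is a morphism inducing zero on cohomology.

**Lemma 2.** *Every object of $\mathcal T$ is isomorphic to its cohomology. For $M,W\in\operatorname{gr}H$,*
$$\operatorname{Hom}_{\mathcal T}(M,W)=\operatorname{Hom}(M,W)\oplus\operatorname{Ext}^1(M,W(-1)),$$
*naturally with respect to module maps. The second summand consists of the ghosts, and the composite of two ghosts is zero.*

*Proof.* Let $X$ have cohomology $M$, and take a projective resolution $0\to P'\to P\to M\to0$ in $\operatorname{gr}H$. Lift $P\to M$ to the cocycles of $X$. Its restriction to $P'$ lands in the coboundaries, so it lifts through the differential. These two lifts define a quasi-isomorphism $\operatorname{cone}(P'\to P)\to X$. Hence $X\cong M$.

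Now consider the triangle $P'\to P\to M\xrightarrow{\delta}\Sigma P'$. Morphisms in $\mathcal T$ from a projective module to $W$ are just module maps. So a morphism $M\to W$ is a ghost exactly when it vanishes on $P$, that is, when it factors through $\delta$. The ghosts therefore form the cokernel of $\operatorname{Hom}(P(1),W)\to\operatorname{Hom}(P'(1),W)$, which is $\operatorname{Ext}^1(M,W(-1))$. This is natural because module maps lift to resolutions. Subtracting from any morphism the module map it induces leaves a ghost, which gives the direct sum.

Finally, a ghost factors through the projective module $P'(1)$, and every ghost vanishes on maps from projectives. ∎

Thus $\mathcal T$ and $\operatorname{gr}H$ have the same indecomposables. The radical maps of $\mathcal T$ are the sums of a radical module map and a ghost.

## 3. The trace lemma and the centre

Fix $j\in\mathbb Z$ and put $\theta M=(\tau_HM)(-j)$. Formula (1) gives perfect pairings
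$$\langle-,-\rangle:\operatorname{Ext}^1(M,W(j))\times\operatorname{Hom}(W,\theta M)\to k.$$
Their naturality says that, for module maps $g$,
$$\langle g(j)\,\xi,f\rangle=\langle\xi,fg\rangle,\qquad\langle\xi\,g,f\rangle=\langle\xi,\theta(g)f\rangle.\tag{2}$$

**Lemma 3.** *Let $\xi_M\in\operatorname{Ext}^1(M,M(j))$, for $M\in\operatorname{gr}H$, satisfy $\xi_W\,g=g(j)\,\xi_M$ for every $g:M\to W$. Then $\langle\xi_M,f\rangle=0$ for every radical map $f:M\to\theta M$.*

*Proof.* Put $t_M(f)=\langle\xi_M,f\rangle$. By (2), the hypothesis gives the trace identity
$$t_M(hg)=t_W(\theta(g)h)\qquad(g:M\to W,\ \ h:W\to\theta M).\tag{3}$$
In particular, if $M=\bigoplus M_i$ with inclusions $\iota_i$ and projections $\pi_i$, then $t_M(f)=\sum_i t_{M_i}(\theta(\pi_i)f\iota_i)$.

So if the lemma fails, it fails for an indecomposable $M$. Then $\xi_M\neq0$, and (F3) applies to $M$. Choose a counterexample $(M,f)$ with $\dim M$ minimal; this $M$ is indecomposable. Factor $f$ through its image as $M\xrightarrow{\pi}I\xrightarrow{\iota}\theta M$.

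If $f$ is not injective, then $\dim I<\dim M$. Hence $\pi$ is radical, and so is $\theta(\pi)\iota$. By (3) and minimality, $t_M(f)=t_I(\theta(\pi)\iota)=0$, a contradiction.

If $f$ is injective, left exactness gives injections $M\hookrightarrow\theta M\hookrightarrow\theta^2M\hookrightarrow\cdots$. Since $\dim\theta^eM=\dim M$ for some $e\ge1$, the map $f$ is invertible. But $f$ is radical, again a contradiction. ∎

Let $C$ be the graded centre of $H$, spanned by the homogeneous $z$ with $za=(-1)^{|z||a|}az$ for all homogeneous $a$. Let $\mathcal O_j$ be the set of indecomposables $M\in\operatorname{gr}H$ with $\tau_HM\cong M(j)$, taken up to isomorphism and shift.

**Theorem 4.** *We have $Z(\mathcal T)\cong C\ltimes N$, where $N$ is an ideal with $N^2=0$ whose component of degree $j+1$ is $\prod_{\mathcal O_j}k$. Moreover, an indecomposable $M$ lies in $\mathcal O_j$ if and only if $\tau M\cong\Sigma^jM$ in $\mathcal T$.*

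*Proof.* The graded endomorphism algebra of the object $H$ is $H$. So $\eta\mapsto\eta_H$ is an algebra map $Z(\mathcal T)\to H$, and by naturality it takes values in $C$. It has a multiplicative section: an element $z\in C$ of degree $p$ acts on every dg module $X$ by
$$X\to\Sigma^pX,\qquad x\mapsto(-1)^{p|x|}xz.$$
Let $N$ be the kernel. An element $\eta\in N$ vanishes on all shifts of $H$. Naturality for the maps $H(i)\to M$ then shows that each $\eta_M$ is a ghost. Hence $N^2=0$.

Put $p=j+1$. For indecomposable $M$ we compare two subspaces of $\operatorname{Hom}_{\mathcal T}(M,\Sigma^pM)$.

- Let $L_M\subseteq\operatorname{Ext}^1(M,M(j))$ be the orthogonal of the radical maps $M\to\theta M$. As $\theta M$ is zero or indecomposable, $L_M$ has dimension $1$ if $M\in\mathcal O_j$, and is zero otherwise.
- Let $V_M$ consist of the morphisms annihilated on both sides by all radical maps of $\mathcal T$. Its nonzero elements are exactly the connecting maps of Auslander–Reiten triangles $\Sigma^jM\to E\to M\to\Sigma^pM$ [H, I.4]. So $V_M\ne0$ if and only if $\tau M\cong\Sigma^jM$.

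*(i) If $\eta\in N$ has degree $p$, then $\eta_M\in L_M$.* This is Lemma 3, applied through Lemma 2.

*(ii) $L_M\subseteq V_M$.* An element of $L_M$ is annihilated on both sides by ghosts, by Lemma 2. It is annihilated on both sides by radical module maps, by (2) and (F1).

*(iii) Choose one $M$ in each shift orbit of indecomposables, and any $\xi_M\in V_M$. There is a unique $\eta\in N$ with these components.* The shift acts freely on indecomposables, because gradings are bounded below. So we can, and must, put $\eta_{\Sigma^iM}=(-1)^{pi}\Sigma^i\xi_M$. Every morphism between the objects $\Sigma^iM$ is radical, or is a scalar plus a radical map. Hence $\eta$ is natural on these objects, and it extends uniquely to their direct sums.

To see that $\eta_H=0$, let $M$ be a shift of $e_vH$. Then $\xi_M$ is an element of $e_vHe_v$ annihilated on both sides by every arrow. Since $H$ is a path algebra and $v$ is not isolated, $\xi_M=0$.

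By (iii) and (i), $V_M\subseteq L_M$. Thus $V_M=L_M$, and the degree $p$ part of $N$ is the product of these spaces over all shift orbits. ∎

## 4. A generator for the derived category

Let $\Lambda=\Lambda(r,n,m)$ and $s=n-r$. Put $x=-m$. Put $y=s$ if $s>0$, and $y=x$ if $s=0$. Let $Q$ be the quiver on the vertices of $\Lambda$ formed by two paths, or *arms*, from $x$ to $y$:
$$u:\ -m\to\cdots\to-1\to0\Rightarrow n-1\Rightarrow\cdots\Rightarrow s+1\Rightarrow y,$$
$$w:\ -m\to1\to2\to\cdots\to s.$$
Arrows written $\to$ have degree $0$, and the $r$ arrows written $\Rightarrow$ have degree $1$. Thus $u$ has length $m+r$ and degree $r$, while $w$ has length $s$ and degree $0$. If $s=0$, then $w$ is trivial and $Q$ is an oriented cycle of degree $n$.

**Proposition 5.** *There is a triangle equivalence $D^b(\operatorname{mod}\Lambda)\simeq\operatorname{per}kQ$.*

*Proof.* Let $P_v=e_v\Lambda$, with simple top $S_v$. Set $\alpha_{-m-1}=0$ and define the following modules.

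| vertex | $F_v$ | $G_v$ |
|---|---|---|
| $-m\le v\le0$ | $P_v/\alpha_{v-1}\Lambda$ | the uniserial quotient of $P_0$ with factors $S_0,S_{-1},\dots,S_v$ |
| $1\le v\le s$ | $P_v$ | $P_v$, which is uniserial with factors $S_v,S_{v-1},\dots,S_{-m}$ |
| $s<v<n$ | $P_v$ | $S_v$ |

The relations give $\alpha_0\Lambda\cong G_{-m}$ and $\alpha_v\Lambda\cong G_v$ for $1\le v<n$. Put $G=\bigoplus_vG_v$. We show that $\operatorname{Ext}^*_\Lambda(G,G)\cong kQ$.

Send the arrows of $w$ to the injections $G_{-m}\hookrightarrow G_1\hookrightarrow\cdots\hookrightarrow G_s$. For an arrow $\beta:v\to v'$ of $u$ there is an exact sequence
$$0\to F_v\to G_v\to G_{v'}\to0\quad(v<0),\qquad\text{or}\qquad0\to G_{v'}\to F_v\to G_v\to0\quad(v\ge0).$$
In the first, $F_v$ is the socle of $G_v$. In the second, $G_{v'}$ is the radical of $F_v$. Send $\beta$ to the surjection in the first case and to the extension class in the second. In both cases we have a triangle
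$$F_v\to G_v\xrightarrow{\ \beta\ }\Sigma^{|\beta|}G_{v'}\to\Sigma F_v.\tag{4}$$
The vertices at which no arrow of $u$ starts are $1,\dots,s$, and there $F_v=G_v$.

*Claim. The paths from $v$ that use no arrow of $u$, composed with $F_v\to G_v$, form a basis of $\operatorname{Ext}^*_\Lambda(F_v,G)$.*

If $v>0$ or $v=-m$, then $F_v=P_v$, and this space is $Ge_v$. By the table, $S_v$ occurs once in $G_i$ if $i$ is the end of such a path, and does not occur otherwise. The composites are nonzero, because the maps along $w$ are injective.

If $-m<v\le0$, then $F_v$ has the resolution $0\to P_{v-1}\to P_v$. So the space is the cohomology of the map $Ge_v\to Ge_{v-1}$ given by $\alpha_{v-1}$. This map is bijective on every summand of $G$ except $G_v$, where it is $k\to0$. The only path in question is the trivial one, so the claim follows.

In particular, $\operatorname{Ext}^*_\Lambda(G_v,G)\to\operatorname{Ext}^*_\Lambda(F_v,G)$ is onto. Hence (4) gives exact sequences
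$$0\to\operatorname{Ext}_\Lambda^{p-|\beta|}(G_{v'},G)\xrightarrow{-\circ\beta}\operatorname{Ext}_\Lambda^p(G_v,G)\to\operatorname{Ext}_\Lambda^p(F_v,G)\to0.$$
A path from $v$ either begins with $\beta$ or uses no arrow of $u$. By induction along $u$, the paths of degree $p$ from $v$ form a basis of $\operatorname{Ext}^p_\Lambda(G_v,G)$. For $s>0$ the recursion stops at the vertex $s$. For $s=0$ it stops when $p$ becomes negative. Thus $\operatorname{Ext}^*_\Lambda(G,G)\cong kQ$.

The thick subcategory generated by $G$ contains every $F_v$, by (4). So it contains every simple module: $S_v$ is $F_v$, or $G_v$, or, for $1\le v\le s$, the cokernel of an arrow of $w$. Hence $G$ generates $D^b(\operatorname{mod}\Lambda)$.

By dg Morita theory [K], it follows that $D^b(\operatorname{mod}\Lambda)\simeq\operatorname{per}E$, where $E$ is the dg endomorphism algebra of a direct sum of projective resolutions of the $G_v$. Choosing a cocycle for each arrow gives a quasi-isomorphism of dg algebras $kQ\to E$. Therefore $\operatorname{per}E\simeq\operatorname{per}kQ$. ∎

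## 5. Proof of Theorem 1

If $A$ is simple, then $Z(A)=k$ and there is nothing more to prove. Otherwise $D^b(\operatorname{mod}A)\simeq\operatorname{per}H$, where $H=kQ$ and $Q$ is either a Dynkin quiver in degree $0$ or the quiver of Section 4. We evaluate the terms of Theorem 4.

**The ring $C$.** If $Q$ is acyclic, then $C=k$ because $Q$ is connected. Otherwise $r=n$. Let $c_v$ be the cycle at $v$, which has degree $n$. A homogeneous element of $C$ commutes with the idempotents, so it has the form $\sum_v\lambda_vc_v^{\,l}$. Such an element lies in $C$ exactly when
$$\lambda_{v'}=(-1)^{ln|\beta|}\lambda_v\qquad\text{for every arrow }\beta:v\to v'.$$
Going once around the cycle, we find a one-dimensional solution space if $(-1)^{ln^2}=1$ in $k$, and only the zero solution otherwise. Thus $C=k[z]$, with $z$ of the stated degree.

**Part (b).** Since $C$ is reduced and $N^2=0$, we have $R_{\rm nil}=N$ and $R_{\rm red}=C$. Statement (b2) is now immediate from Theorem 4.

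For (b1), note that $C=k$ if and only if $\dim H<\infty$. The objects $H$ and $S=A/\operatorname{rad}A$ generate the same thick subcategory. So $\dim H<\infty$ if and only if $\dim\operatorname{Ext}^*_A(S,S)<\infty$, which means $\operatorname{gl.dim}A<\infty$.

**Part (a).** It remains to find the sets $\mathcal O_j$. By (F2), their union corresponds to the gradable finite-dimensional indecomposable $H$-modules fixed by $\tau_H$. In Dynkin type there are none.

For the quiver with arms $u,w$, the $\tau_H$-periodic indecomposables are classical [DR; R, §§3.6–3.7]. They are of two kinds.

- There are modules on which every arrow acts bijectively. These are not gradable, since $u$ and $w$ would give isomorphisms $Me_y\to Me_x$ of different degrees.
- For each arm of length $\ell\ge1$ there is a tube of modules of $\tau_H$-period $\ell$. On these the arrows of the other arm act bijectively. Contracting that other arm identifies the tube with the nilpotent representations of an oriented $\ell$-cycle.

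So only an arm consisting of a single arrow $\beta$ contributes. Let $\gamma$ be the other arm. The tube consists of modules $M_l$, $l\ge1$, corresponding to the $k[t]$-modules $k[t]/(t^l)$. They are gradable, with $|t|=|\beta|-|\gamma|$. Hence $\tau_HM_l\cong M_l(j_l)$ for some integers $j_l$. We claim that
$$j_l=|\gamma|-|\beta|\qquad\text{for all }l.$$

The module $M_1=e_yH/\beta H$ has the resolution $0\to e_xH(-|\beta|)\xrightarrow{\beta}e_yH$, and $M_1\beta=0$. So $e_x\mapsto\gamma$ defines a nonzero class in $\operatorname{Ext}^1(M_1,M_1(|\gamma|-|\beta|))$. Since $\operatorname{End}_H(M_1)=k$, formula (1) gives $j_1=|\gamma|-|\beta|$.

The ungraded space $\operatorname{Hom}_H(M_1,M_l)$ is one-dimensional, so $\operatorname{Hom}(M_1(i),M_l)\ne0$ for exactly one $i$. Applying $\tau_H$ gives $\operatorname{Hom}(M_1(i+j_1),M_l(j_l))\ne0$. Hence $j_l=j_1$, proving the claim.

Each arm of length one therefore contributes $k^{\mathbb N}$ to $N$, in degree $1+|\gamma|-|\beta|$.

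- The arm $u$ has length one exactly when $(r,m)=(1,0)$. The degree is $1+0-1=0$.
- The arm $w$ has length one exactly when $r=n-1$. The degree is $1+r=n$.

Finally, if $r=n$, the ideal $N$ is concentrated in degree $0$, so $zN=Nz=0$. This proves Theorem 1. ∎

## 6. The commutative variant

Bobiński also considers the ring $Z'$, defined by the unsigned condition $\eta_{\Sigma X}=\Sigma\eta_X$. For $r=n$, [B, Theorem 6.2] (arXiv version) gives $Z'$ a polynomial generator of degree $n$ in every characteristic. When $n$ is odd and $\operatorname{char}k\ne2$, the correct degree is $2n$. The other cases are as stated there.

**Proposition 6.** *For every connected derived discrete algebra $A$, there is an isomorphism of graded rings $Z'(A)\cong Z(A)$.*

*Proof.* We may assume that $\operatorname{char}k\ne2$ and that $A$ is not simple. Then $C$ lies in even degrees, where $Z'$ and $Z$ coincide. The proof of Theorem 4, with the sign in (iii) omitted, gives the same description of the kernel of $\eta\mapsto\eta_H$ on $Z'$. So it suffices to show that $\eta_H=0$ for every $\eta\in Z'$ of odd degree $p$.

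Suppose that $c=\eta_H\ne0$. By naturality, $c$ is central in $H$ in the ordinary sense. Hence $Q$ is an oriented cycle, and $c$ is a non-zero-divisor of positive degree. For $M\in\operatorname{gr}H$ let $\rho_M:M\to M(p)$ be multiplication by $c$. Since $\eta$ and $\rho$ agree on all shifts of $H$, the difference $\eta_M-\rho_M$ is a ghost.

Take $M=H/c^2H$ and $P=H(-2p)$, with the triangle $P\xrightarrow{c^2}H\to M\xrightarrow{\delta}\Sigma P$. Since $\delta$ is a ghost, naturality of $\eta$ gives
$$\rho_{\Sigma P}\circ\delta=\Sigma^p\delta\circ\eta_M=\Sigma^p\delta\circ\rho_M.$$
Now replace $M$ by the cone $H\oplus\Sigma P$, with differential $(b,a)\mapsto(c^2a,0)$, so that $\delta$ is the second projection. Because $\Sigma^p$ negates the differential, $\rho_M$ lifts to the chain map $(b,a)\mapsto(bc,-ac)$. Hence
$$\Sigma^p\delta\circ\rho_M=-\rho_{\Sigma P}\circ\delta.$$
It follows that $\rho_{\Sigma P}\circ\delta=0$. Then multiplication by $c$ factors through multiplication by $c^2$, so $c\in Hc^2$. This is impossible for degree reasons. ∎
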